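\documentclass[10pt]{amsart}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Vb}{\bar V_{k,a_p}}
\newcommand{\hf}{\tfrac12}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional slopes and Jacobi polynomials]{Reductions of crystalline representations\\ of fractional slope via Jacobi polynomials}
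\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. Bhattacharya, Ghate and Vangala have determined the semisimplified mod $p$ reduction of the crystalline representation $V_{k,a_p}$ for non-integral slopes $<p-1$ and large weights, by extensive computations with a Hecke operator. We give a short proof on the Galois side. Two Jacobi polynomials provide a basis of the $\varphi$-module of $V_{k,a_p}$ in which Frobenius is an explicit hypergeometric matrix, and the reduction is read off from its dominant terms. The same matrix treats the good and the bad congruence classes of the weight. It also settles the cases in which a Jordan--H\"older factor of dimension $p-1$ had left the answer ambiguous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime and let $v$ be the valuation of $\bar\Q_p$ with $v(p)=1$. For $k\geq2$ and $v(a_p)>0$, let $V_{k,a_p}$ be the irreducible two-dimensional crystalline representation of $G_{\Q_p}$ with Hodge--Tate weights $(0,k-1)$ for which $\varphi$ has trace $a_p$ and determinant $p^{k-1}$ on $D_{\rm cris}(V_{k,a_p}^*)$. We study its semisimplified reduction $\Vb$.

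The reduction is known for small weights \cite{Bre03} and for slopes that are large compared with the weight \cite{BLZ04,BL22}. Small fractional slopes have been treated through the local Langlands correspondences for $\mathrm{GL}_2(\Q_p)$, by Buzzard--Gee \cite{BuG13}, Bhattacharya--Ghate \cite{BG15} and Arsovski \cite{Ars18,Ars21}, among others. Bhattacharya, Ghate and Vangala \cite{BGV26} recently reached all fractional slopes $<p-1$. They start from the structure theory of symmetric powers in \cite{GV22} and eliminate Jordan--H\"older factors one at a time. We reprove their results by a different method.

Let $\omega$ and $\omega_2$ be the fundamental characters of levels $1$ and $2$, and let $\mu_\lambda$ be the unramified character sending Frobenius to $\lambda$. Write $\ind(\omega_2^c)$ for the semisimple representation with determinant $\omega^c$ induced from $\omega_2^c$. It is irreducible unless $c=n(p+1)$, when it is $\omega^n\otimes(\mu_{\sqrt{-1}}\oplus\mu_{-\sqrt{-1}})$. Throughout the paper,
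\[
\nu:=v(a_p)\in(i,i+1),\qquad 0\leq i<p-1,\qquad r:=k-2\geq i(p+1)+p .
\]
Let $a\in[1,p-1]$ be congruent to $r$ mod $(p-1)$. Put $b=a$ if $i<a$, and $b=a+p-1$ otherwise. The main theorem of \cite{BGV26} is the following.

\begin{theorem}\label{good}
\leavevmode
\begin{enumerate}
\item[$(i)$] If $b>2i+1$ and $r\not\equiv b-i+1,\dots,b \bmod p$, then $\Vb\simeq\ind(\omega_2^{b-i+1+ip})$.
\item[$(ii)$] If $b=2i+1$ and $r\not\equiv b-i+1,\dots,b \bmod p$, then $\Vb$ is either $\ind(\omega_2^{i+2+ip})$ or of the form $\omega^{i+1}\otimes(\mu_\lambda\oplus\mu_{\lambda^{-1}})$. The second case can occur only if $\nu=i+\hf$ and
\begin{equation}\label{mid}
v\Big(a_p^2-\binom{r-i}{i+1}\binom{r-i-1}{i}p^{2i+1}\Big)>2i+1 .
\end{equation}
\item[$(iii)$] If $b\leq 2i$ and $r\not\equiv b-i-1,\dots,b \bmod p$, then $\Vb\simeq\ind(\omega_2^{b-i-1+(i+2)p})$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.1]{BGV26} the last sentence of $(ii)$ is obtained only for $i<a$, and the dichotomy in $(ii)$ is phrased on the automorphic side. By \cite{Ber10}, our two cases say that the semisimple representation $\bar\Theta_{k,a_p}$ of that paper is the semisimplification of the quotient of $\ind_{KZ}^G(\mathrm{Sym}^{p-2}\otimes\det^{i+1})$ by the Hecke operator $T$, respectively by $(T-\lambda)(T-\lambda^{-1})$.

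The classes of $r$ mod $p$ allowed in Theorem~\ref{good} are called \emph{good}, and the others \emph{bad}. Put
\[
M=\frac{r-b}{p-1},\qquad d=(M\bmod p)\in[0,p-1],\qquad t=v(M-d),\qquad \rho_m=\ind(\omega_2^{b+1+m(p-1)}),
\]
so that $\rho_m\simeq\rho_{b+1-m}$. As $d\equiv b-r \bmod p$, the good classes are those with $d\geq i$ if $b>2i$, and those with $d\geq i+2$ if $b\leq2i$. When $b=2n-1$ is odd, we also put
\begin{equation}\label{tau}
\tau=\frac{a_p^2+p^{b}\binom{M-1}{n}\binom{M-1}{n-1}}{p^n\,a_p\binom Mn}.
\end{equation}

\begin{theorem}\label{bad}
Suppose that $i<a$ and that the class of $r$ is bad. If $(a,i,d)=(p-1,p-2,1)$, assume $t\geq p-2$. Put $i'=i-t$ and $\nu'=\nu-t$.
\begin{enumerate}
\item[$(i)$] If $d=0$ and $2\nu\neq b$, then $\Vb\simeq\rho_m$ with $m=\max(0,\min(i,b-1-i)-t)$.
\item[$(ii)$] If $1\leq d\leq i'$ and $2\nu'=b$, then $\Vb\simeq\rho_{i'}$ when $v(\tau)<0$. When $v(\tau)\geq 0$, we have $\Vb\simeq\omega^{i'+1}\otimes(\mu_\lambda\oplus\mu_{\lambda^{-1}})$ with $\lambda+\lambda^{-1}=\bar\tau$.
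\item[$(iii)$] In all other cases with $d\geq1$, we have $\Vb\simeq\rho_m$, where $m=\max(d,i')$ if $b\geq2i'+2$ and $m=\max(d,i'+2)$ if $b\leq 2i'+1$.
\end{enumerate}
\end{theorem}

This contains Theorems 1.2--1.6 of \cite{BGV26}, whose parameters $n$ and $t$ are our $i-d$ and $t$. The cases excluded here are also excluded there, and the reductions left ambiguous in their Theorem 1.4 are now determined. If $k$ is even, then $b$ is even and every $\rho_m$ is irreducible. So we recover the following case of the conjecture of Breuil, Buzzard and Emerton.

\begin{corollary}
If $k$ is even, then $\Vb$ is irreducible under the hypotheses of either theorem.
\end{corollary}

We briefly describe the proof. The $\varphi$-module of $V_{k,a_p}$ is an extension of two modules of rank one, as in \cite{Col08}. In a Lubin--Tate coordinate the extension is governed by the polar part at $X=1$ of $X^{-N}(1-X)^{1-k}$. The Pad\'e denominators of this rational function are Jacobi polynomials. Two of them, of suitable degree, give a basis in which the Frobenius matrix is known in closed form (\S\ref{sec:matrix}). Its coefficients are products of linear factors, so it is easy to see when the matrix is close to a monomial one (\S\ref{sec:good}). A contraction argument (\S\ref{sec:prelim}) then gives the reduction. The proof of Theorem~\ref{good} ends in \S\ref{sec:good}; the last section is needed only for Theorem~\ref{bad}.

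Computing $\Vb$ from an integral Frobenius matrix is the approach of \cite{BLZ04,BL22}. Lemma~\ref{reduce} is a variant of the successive approximations of Kedlaya \cite[\S6]{Ked05} and Bergdall--Levin \cite[\S4]{BL22}. Hypergeometric polynomials and Pad\'e approximation were brought to the reduction problem by Yamashita and Yasuda \cite{Yas12}, who use Wach modules and weights bounded in terms of $p$.

\begin{remark}\label{known}
We use no result of \cite{BGV26} or \cite{GV22}. Apart from the general theory in \S\ref{sec:phi} and Rodrigues' formula, we quote two older boundary cases.
\begin{enumerate}
\item For $i=0$ all classes are good, and \cite[Theorem A]{BuG13} says that $\Vb\simeq\ind(\omega_2^{a+1})$ unless $a=1$ and $v(a_p^2-rp)\geq 1+\nu+v(r-1)$, in which case $\omega^{-1}\otimes\Vb$ is unramified. This gives Theorem~\ref{good} for $i=0$, so \emph{we assume $i\geq1$ from now on}.
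\item For $p=3$, Theorem~\ref{bad} concerns only $i=1$, $a=2$. By \cite[Theorem 1.1]{BG15}, $\Vb$ is then $\ind(\omega_2^3)$ if $3\nmid r(r-1)$, and $\ind(\omega_2^5)$ otherwise, as claimed. This is not used for Theorem~\ref{good}.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:prelim}

In this section we recall the $\varphi$-module of $V_{k,a_p}$ and show how an approximate Frobenius matrix determines $\Vb$.

\subsection{The \texorpdfstring{$\varphi$}{phi}-module}\label{sec:phi}
Put $h=k-1$. Since $h>2\nu+1$, one eigenvalue $\alpha$ of $\varphi$ on $D=D_{\rm cris}(V_{k,a_p}^*)$ has valuation $\nu$, and $a_p/\alpha\equiv1\bmod p$. Our coefficient field $E$ is a finite extension of $\Q_p$ containing $\alpha$ and $\sqrt p$, enlarged when necessary. The line $\mathrm{Fil}^hD$ is not $\varphi$-stable, so $D$ has a basis $x,x'$ with
\[
\varphi x=\alpha x,\qquad \varphi x'=p^h\alpha^{-1}x',\qquad \varphi(\mathrm{Fil}^hD)=E(x+x').
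\]
Let $T$ be the coordinate on the formal multiplicative group in which multiplication by $p$ is $T^p+pT$. The group $\mu_{p-1}\subset\Z_p^\times$ acts linearly on $T$. Put $u=T^{p-1}$, $X=-u/p$ and $q=1/X$. Then
\begin{equation}\label{phi}
\varphi(u)=u(u+p)^{p-1}=u^p(1-q)^{p-1},\qquad \varphi(X)=p^{p-1}X(1-X)^{p-1}.
\end{equation}
Let $\cD$ be the vector bundle on the punctured disc $0<v(u)<\infty$ obtained from $\mathcal O\otimes D$ by adjoining, for each $m\geq0$, the local section $\varphi^m\big((u+p)^{-h}(x+x')\big)$ at the zeros of $\varphi^m(u+p)$. These zeros have $v(u)=p^{-m}$. We have $\varphi^*\cD=\cD$ over $v(u)<1$. We use three standard facts.
\begin{itemize}
\item Over the Robba ring, $\cD$ is the module of $\mu_{p-1}$-invariants in $D^\dagger_{\rm rig}(V_{k,a_p}^*)$ \cite[\S II.2 and Th\'eor\`eme C]{Ber08}.
\item A $\varphi$-module over the Robba ring has at most one \'etale model over the subring of bounded functions \cite[Theorem 6.3.3]{Ked05}.
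\item \'Etale $\varphi$-modules in the variable $u$ correspond, compatibly with lattices and reduction, to representations of the absolute Galois group $G_\infty$ of the cyclotomic $\Z_p$-extension, whose field of norms is $\F_p((u))$ \cite{Fon90}. In the contravariant normalization, $\varphi y=\lambda u^ny$ gives $\omega^n\mu_{\lambda^{\pm1}}$, and $\varphi^2y=\pm u^cy$ gives $\omega_2^c\oplus\omega_2^{pc}$ on inertia.
\end{itemize}
The group $G_{\Q_p}$ is generated by $G_\infty$ and wild inertia. Hence, if $\cD$ has a basis near the boundary of the disc whose Frobenius matrix is integral with invertible reduction, then this reduction determines $\Vb$.

\subsection{Reading off the reduction}
A \emph{function} will mean a Laurent series in $u$ that converges near the circle $v(u)=\hf$. Put $v(\sum c_ju^j)=\min(v(c_j)+j/2)$, and write $O(y)$ for anything of valuation at least $y$. Thus
\[
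v(q)=\hf,\qquad v(\varphi(X))=\tfrac p2-1\geq\hf .
\]
A \emph{Frobenius matrix} is a matrix $A$ of functions with $\varphi Y=AY$, where the column $Y$ is a basis of $\cD$ near the annulus $\hf\leq v(u)\leq\frac p2$. If $U$ is invertible near this annulus, then $\varphi(U)AU^{-1}$ is another Frobenius matrix.

Let $E_{11},E_{12},E_{21},E_{22}$ be the matrix units. Given $\theta\in[0,1]$, we give the monomials $u^jE_{11}$, $u^jE_{22}$, $u^jE_{12}$, $u^jE_{21}$ the \emph{degrees} $j$, $j$, $j-\theta$, $j+\theta$. Let $v_{s,\theta}$ be the minimum of $v(\text{coefficient})+s\cdot\text{degree}$ over the monomials of a matrix. It is submultiplicative. We call $v_{1/2,\theta}$ the \emph{weight}. A matrix is \emph{small} if $v_{s,\theta}>0$ for all $s<\hf$ close to $\hf$. Equivalently, each of its monomials has positive weight, or has weight zero and negative degree. A function is small if the corresponding scalar matrix is. The matrices $1+(\text{small})$ form a group. Put $J=\smat0{-1}10$.

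\begin{lemma}\label{reduce}
Let $A$ be a Frobenius matrix, and let $G-1$ be small for some $\theta\in[0,1]$.
\begin{enumerate}
\item[$(i)$] If $A=u^n\diag(1,u^\delta)\,GJ$ with $2\leq\delta\leq p-1$, then $\Vb\simeq\ind(\omega_2^{\delta+n(p+1)})$.
\item[$(ii)$] If $\theta=0$ and $A=u^nCG$, where $C\in\mathrm{GL}_2(\mathcal O_E)$ has eigenvalues $\lambda^{\pm1}$, then $\Vb\simeq\omega^n\otimes(\mu_{\bar\lambda}\oplus\mu_{\bar\lambda^{-1}})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a rational $s<\hf$ close to $\hf$, so that $v_{s,\theta}(G-1)>0$. In $(i)$, move $\theta$ slightly so that $0<\theta<1$. Among the matrices converging on $v(u)=s$, let $\cB_+$ be the closed span of the monomials of positive degree, and let $\xi\mapsto\xi_+$ be the projection onto it. Elements of $\cB_+$ converge on the whole disc $v(u)\geq s$. Put $\sigma(U)=A_0^{-1}\varphi(U)A_0$, with $A_0=J\diag(1,u^\delta)$ in $(i)$ and $A_0=C$ in $(ii)$. For $U$ invertible on that disc, a change of basis replaces $G$ by $\sigma(U)^{-1}GU$.

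In $(i)$, by \eqref{phi}, $\sigma$ raises $v_{s,\theta}$ of a diagonal monomial of exponent $j$, of $u^jE_{12}$ and of $u^jE_{21}$ by $s$ times
\begin{equation}\label{gain}
(p-1)j,\qquad (p-1)j-\delta+2\theta,\qquad (p-1)j+\delta-2\theta
\end{equation}
respectively. In $(ii)$ the gain is always at least $s(p-1)j$. So $\sigma$ is a strict contraction on $\cB_+$, and
\[
\xi\longmapsto\xi-\big(\sigma(1+\xi)^{-1}G(1+\xi)\big)_+
\]
is a strict contraction of the ball $v_{s,\theta}(\xi)\geq v_{s,\theta}(G-1)$ in $\cB_+$. Using its fixed point, we may assume that $G$ has no monomial of positive degree.

Now $G$ converges and is invertible on $0<v(u)\leq s$, and all coefficients of $G-1$ lie in the maximal ideal of $\mathcal O_E$. The equation $Y=A^{-1}\varphi Y$ extends the basis $Y$ from $s\leq v(u)\leq ps$ to $0<v(u)\leq ps$. By \S\ref{sec:phi}, we may therefore compute $\Vb$ by setting $G=1$ and reducing. This gives $(ii)$. In $(i)$ we find $\varphi^2Y_1=-u^{\delta+n(p+1)}Y_1$ for the first basis vector, and we conclude since $\det\Vb=\omega^h$.
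\end{proof}

\section{A hypergeometric Frobenius matrix}\label{sec:matrix}

In this section we construct a Frobenius matrix for each pair of integers $(n,N)$ such that
\[
0\leq n\leq\min(N,p-1),\qquad c:=h-N(p-1)\geq1,\qquad \delta:=c-2n\in[0,p].
\]
Put $g=h+N-2n=\delta+pN$ and
\[
\gamma=\frac{\alpha}{p^n}\binom{g+n-1}{n}\Big/\binom Nn,\qquad \epsilon=\gamma\,\frac{g+n}{g},\qquad \eta=(1-q)^c\varphi(1-X)^{-h}=1+O(\hf).
\]
We also write
\[
t_j=v(N-j),\qquad S=t_0+\dots+t_{n-1},\qquad \kappa=v\tbinom{g+n-1}{n},\qquad\text{so that}\quad v(\gamma)=\nu-n+\kappa-S.
\]
At most one of $t_0,\dots,t_n$ is non-zero, and $t_n=\infty$ is allowed. If $\delta\geq1$, the only possible multiple of $p$ among $g,\dots,g+n$ is $g+p-\delta=p(N+1)$.

Let $F(y_1,y_2;y_3)=\sum_j\frac{(y_1)_j(y_2)_j}{j!\,(y_3)_j}q^j$, where $(y)_j=y(y+1)\cdots(y+j-1)$. For $e\in\{0,1\}$ and $j\geq0$, put
\[
P_e=\binom{n-N-1}{n}^{-1}\sum_{j=0}^n\binom{n-N-e}{n-j}\binom{g+n-1+e}{j}X^j,\qquad
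\pi_j=\prod_{m=1}^{j}\frac{N-n+1-m}{g-m}.
\]
If $j\geq g$, the numerator and the denominator of $\pi_j$ each have one zero factor, and we omit both. Let $\ell=\lfloor (j-\delta)/p\rfloor$. For $\delta\geq1$, the multiples of $p$ in the denominator are $pN,p(N-1),\dots,p(N-\ell)$. Hence
\begin{equation}\label{pi}
v(\pi_j)\geq (t_{\ell+1}+\dots+t_{n+j-1})-S-\ell-1 .
\end{equation}
If $\delta=0$ and $p\nmid N$, the factor $pN$ is absent and the bound improves by $1$.

\begin{lemma}\label{matrix}
There is a Frobenius matrix $A=u^n\diag(1,u^\delta)\,H\smat10\chi1 QJ$, where
\[
H=\mat{\varphi(P_1)^{-1}}{\gamma^{-1}u^\delta\eta\,\varphi(P_0)}{0}{\eta\,\varphi(P_1)},\qquad
Q=\mat{F(-n,N-n;g)}{\epsilon F(-n,N-n+1;g+1)}{\gamma^{-1}\sum_{j\geq1}\binom{n+j-1}{n}\pi_jq^j}{\sum_{j\geq0}\binom{n+j}{n}\pi_jq^j},
\]
$\det Q=1$, and $\chi$ is given by \eqref{chi} below.
\end{lemma}

\begin{proof}
Let $B(j)=\binom{g+n-1+j}{h-n-1}\big/\binom{g+n-1}{h-n-1}$. As $B$ is a polynomial in $j$, the two series
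\[
\sum_{j\geq e}\binom{j+n-e}{n}B(j)X^j\qquad\text{and}\qquad-\sum_{j<e}\binom{j+n-e}{n}B(j)X^j
\]
are the expansions at $0$ and $\infty$ of one rational function $R_e$, whose only pole is $X=1$. It vanishes to order at least $n+1-e$ at $\infty$. Rodrigues' formula for Jacobi polynomials \cite[(4.3.1), (4.21.2)]{Sze75} reads
\[
\frac{X^e}{n!}\,\frac{d^n}{dX^n}\Big(X^{n-N-e}(1-X)^{n-h}\Big)=\binom{n-N-1}{n}P_e\,X^{-N}(1-X)^{-h}.
\]
Expand the left side at $X=0$. We see that for a suitable constant multiple $w$ of $X^{-N}(1-X)^{-h}$, both $P_0w-R_0$ and $P_1w-R_1$ are Laurent polynomials. It follows that $R_0P_1-R_1P_0$ is regular at $X=1$. It is also regular at $\infty$, so it equals its value $1$ at $X=0$.

Put $z=wx'$ and $Y_e=R_ex+P_ez=P_ew(x+x')-(P_ew-R_e)x$. These are sections of $\cD$ on $1/p<v(u)<\infty$. They form a basis there, since $Y_0\wedge Y_1=x\wedge z$. By \eqref{phi}, $\varphi z=\alpha^{-1}u^c\eta z$, so the Frobenius matrix of this basis is
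\[
\mat{\varphi(P_1)^{-1}}{\varphi(P_0)}{0}{\varphi(P_1)}\mat10{\varphi(R_1/P_1)}1\mat\alpha00{\alpha^{-1}u^c\eta}\mat{P_1}{-P_0}{-R_1}{R_0}.
\]
In the basis $(\gamma^{-1}Y_0,Y_1)$ it takes the stated form, with
\begin{equation}\label{chi}
Q=\mat{\alpha\gamma^{-1}u^{-n}P_0}{\alpha u^{-n}P_1}{-\alpha^{-1}u^nR_0}{-\alpha^{-1}\gamma u^nR_1},\qquad \chi=\gamma u^{-\delta}\eta^{-1}\varphi(R_1/P_1).
\end{equation}
Finally, expand $Q$ at $\infty$, using $B(-n-j)=\pi_j\binom Nn\big/\binom{g+n-1}{n}$.
\end{proof}

The function $\chi$ can be large when $N$ is $p$-adically close to a negative integer. We correct this by changing the cocycle that presents $\cD$ as an extension. Put $\chi_1=-\frac{\epsilon g}{p(N+1)}u^{p-\delta}$.

\begin{lemma}\label{cocycle}
Suppose that $2\nu>c-p$ and $\varphi(P_1)=1+O(\hf)$. In Lemma~\ref{matrix} we may replace $\chi$
\begin{enumerate}
\item[$(i)$] by $0$, if $c<p$;
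\item[$(ii)$] by $\chi_1\cdot(1+O(\hf))$, if $c\geq p$;
\item[$(iii)$] by $(N+1)\chi_1\cdot O\big(\min(0,\frac{p+2-c}2)\big)$, if $p\leq c\leq2p-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Phi=\alpha^2u^{-c}\eta^{-1}\varphi$, so that $\chi=\gamma\alpha^{-2}u^{2n}\Phi(R_1/P_1)$. Let $z+fx$ be a section of $\cD$, let $\psi$ be holomorphic near the annulus, and let $y\neq-1$ be a scalar. Replacing $z$ by $(1+y)z+(\psi+yf)x$ in the definition of the $Y_e$ gives another basis. Its only effect on $A$ is to add $(\Phi-1)(\psi+yf)$ to $\Phi(R_1/P_1)$.

Put $h_j=c-j(p-1)$, and let $l$ be the largest index with $h_l\geq1$. We have $l\leq2$ because $c<2\nu+p<3p-2$. By \eqref{phi},
\[
\Phi\big(X^j(1-X)^{-h}\big)=\alpha^2p^{-h_j}w_j,\qquad\text{where } w_j=X^j(1-X)^{-h_j},
\]
and $\Phi(u^j)=\alpha^2\varphi(1-X)^hu^j(u+p)^{-h_j}$. So $\Phi$ is a strict contraction on the power series divisible by $u^{l+1}$ that converge on a disc $v(u)\geq s$, with $s$ near $\hf$. Thus $\Phi-1$ is bijective on them. By a choice of $\psi$ we may therefore discard the terms with $j>l$ in $(1-X)^hR_1/P_1=\sum_{j\geq1}c_jX^j$. This leaves
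\[
\chi=\gamma u^{-\delta}(1-q)^{-c}\sum_{1\leq j\leq l}c_j\varphi(X)^j,\qquad c_1=\frac{g+n}{N+1},\qquad \frac{c_2}{c_1}=\frac{(n+1)(g+n+1)}{N+2}-h-P_1'(0).
\]
The term $j=1$ is $\chi_1\cdot(1+O(\hf))$. This proves $(i)$, and $(ii)$ when $l=1$.

Let $l\geq1$ and $N'=N+l$. We now use $y$ to remove the denominator $N'$. Let $f_0$ and $\pi'_j$ be $R_0$ and $\pi_j$ for the pair $(0,N')$. Then $f_0(0)=1$, we have $f_0=-\sum_{j\geq1}\pi_j'q^j$ at $\infty$, and we may take $f$ to be a constant multiple of $X^lf_0$. We claim that
\begin{equation}\label{f0}
pf_0=(1-X)^{-h_l}(1+N'\phi),\qquad v(\phi)\geq\min\big(0,\tfrac{3-h_l}2\big).
\end{equation}
Indeed, $\pi'_j=\prod_{m=1}^j\frac{N'+1-m}{h_l+pN'-m}$ lies in $N'\Z_p$ for $1\leq j<h_l$. Let $j\geq h_l$ and $\ell=\lfloor(j-h_l)/p\rfloor$. If $\ell<N'$, cancel $N'-m$ against $p(N'-m)$ for $0\leq m\leq\ell$. The remaining denominators are units, so comparison with the value at $N'=0$ gives
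\[
p\pi_j'\equiv(-1)^{h_l-1}\tbinom{j-1}{h_l-1}\bmod N'p^{-\ell}.
\]
If $\ell\geq N'$, both sides lie in $p^{-\ell}\Z_p$, and $j/2-\ell\geq (h_l+\ell)/2\geq h_l/2+v(N')$. Summing over $j$, we get $pf_0=(1-X)^{-h_l}+N'\cdot O(\min(3,h_l)/2)$, which is \eqref{f0}.

Up to terms that can be discarded, $(\Phi-1)(X^lf_0)$ is thus $-p^{-1}(1-\alpha^2p^{1-h_l}+N'\phi)w_l$. Here $1-\alpha^2p^{1-h_l}$ is a unit, since $2\nu>c-p\geq h_l-1$. So by a choice of $y$, any constant multiple of $w_l$ may be multiplied by $N'\phi'$, where $\phi'$ satisfies the same bound as $\phi$. (If the required $y$ is $-1$, move it slightly; the bound is unaffected.) For $l=1$ this gives $(iii)$. For $l=2$, apply it to the part of $c_2$ with denominator $N+2$. As $\varphi(X)\phi'$ and $P_1'(0)\varphi(X)$ are $O(\hf)$, we get $(ii)$.
\end{proof}

\section{Good congruence classes}\label{sec:good}

We first estimate the matrix of Lemma~\ref{matrix} for a general pair $(n,N)$, and then choose the pair.

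\subsection{The case \texorpdfstring{$\delta>0$}{delta>0}}
Put
\begin{gather*}
\nu_-=n+S-v\tbinom{g+n}{n}=\nu-v(\epsilon),\qquad \nu_+=n+1+S+t_n-\kappa-v(g-1),\\
\Delta_j=c-2\kappa-2\nu+(p-2)j+2(t_{j+1}+\dots+t_n)\qquad(j\geq0),
\end{gather*}
where the last sum is empty for $j\geq n$.

\begin{proposition}\label{generic}
Let $2\leq\delta\leq p-1$. Then $\Vb\simeq\ind(\omega_2^{c+n(p-1)})$, provided that
\begin{enumerate}
\item[(A)] $\nu_-<\nu<\nu_+$;
\item[(B)] $\Delta_j>1$ for all $j\geq0$;
\item[(C)] $2\nu>c-p+2S$ if $\delta+n\geq p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta$ be the fractional part of $2\nu$, or $\hf$ if $2\nu\in\Z$. Put $L=\nu-n-S+\frac{p-\delta}2$. Each hypothesis compares $2\nu$ with an integer, so
\begin{equation}\label{slack}
\nu-\nu_-\geq\tfrac\theta2,\qquad \nu_+-\nu\geq\tfrac{1-\theta}2,\qquad \Delta_j\geq2-\theta,\qquad L\geq\tfrac\theta2\ \text{ if }\delta+n\geq p.
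\end{equation}
By Lemma~\ref{reduce}, it suffices to show that $Q-1$, $H-1$ and $\chi E_{21}$ are small. For later use, the estimates allow $1\leq\delta\leq p$.

\emph{The matrix $Q$.} All monomials of $Q-1$ have negative degree, so we need weights $\geq0$. The coefficient of $q^j$ in $Q_{12}$ lies in $\epsilon\Z/(g+1)_j$. If $(g+1)_j$ is a unit, the weight is at least $\nu-\nu_--\frac\theta2$. Otherwise $p-\delta\leq j\leq n$, and the weight is at least $L-\frac\theta2$.

For $j\geq1$, the coefficient of $q^j$ in $Q_{11}$ lies in $(N-n)\Z/(g)_j$. If $(g)_j$ is not a unit, then $p-\delta<j\leq n$, and the weight is at least
\[
t_n-\kappa+\tfrac{p-\delta+1}2\geq(\nu_+-\nu)+L-\hf\geq0 .
\]
By \eqref{pi}, the $j$-th term of $Q_{21}$ has weight at least
\begin{equation}\label{Q21}
n-\nu-\kappa+(t_{\ell+1}+\dots+t_{n+j-1})-\ell-1+\tfrac{j+\theta}2 .
\end{equation}
This is at least $\nu_+-\nu-\frac{1-\theta}2\geq0$ if $\ell=-1$, and at least $\frac{\Delta_\ell+\theta}2-1\geq0$ if $\ell\geq0$. Finally, $Q_{22}=(1+Q_{12}Q_{21})/Q_{11}$.

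\emph{The matrix $H$.} For $1\leq j\leq n$, the coefficient of $X^j$ in $P_1$ is integral unless one of $t_0,\dots,t_{j-1}$ is non-zero. In that case $t_j=\dots=t_n=0$, and twice the valuation of the $j$-th term of $\varphi(P_1)$ is at least
\[
(p-2)j+2v(g+n)-2S=\Delta_{j-1}+2(\nu-\nu_-)+p-2-\delta+2v(g)\geq p-\delta+2v(g)\geq1 .
\]
So $\varphi(P_1)$, $H_{11}$ and $H_{22}$ are $1+O(\hf)$. Since $v\binom{n-N}{n-j}=t_{j+1}+\dots+t_n$, the term $X^j$ of $P_0$ contributes to $H_{12}$ with weight at least $\frac{\Delta_j-\theta}2\geq1-\theta$.

\emph{The entry $\chi$.} We show that it can be given weight at least $\theta$. If $\delta+n\geq p$, Lemma~\ref{cocycle}$(ii)$ applies by (C), and gives weight $L+\frac\theta2$. If $\delta+n<p$, then $\nu>\nu_-\geq n>c-p$. So parts $(i)$ and $(iii)$ of that lemma give either $\chi=0$ or weight at least
\[
v(\epsilon)-1+\tfrac{p-\delta}2+\tfrac{p-c}2+\tfrac\theta2=(\nu-\nu_-)+\tfrac\theta2+(p-1-\delta-n)\geq\theta. \qedhere
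\]
\end{proof}

\subsection{The case \texorpdfstring{$\delta=0$}{delta=0}}
This case produces the reducible reductions. Let $b=2n-1$ and $N=M$, with $2\leq n\leq\min(N,p-1)$ and $p\nmid N$. Then $\delta=0$, $g=pN$ and $\kappa=1$. Put $\epsilon'=\gamma^{-1}(N-n)/N$, so that
\[
v(\epsilon)=\nu-n-S,\qquad v(\epsilon')=n-1+S+t_n-\nu .
\]

\begin{proposition}\label{special}
Suppose that $2S\leq p-3$ and $v(\epsilon),v(\epsilon')\geq-\hf$. Then $\tau=\epsilon+\epsilon'+O(\hf)$.
\begin{enumerate}
\item[$(i)$] If $v(\tau)<0$, then $\Vb\simeq\ind(\omega_2^{2+(n-1)(p+1)})=\rho_{n-1}$.
\item[$(ii)$] If $v(\tau)\geq0$ and $p\geq5$, then $\Vb\simeq\omega^n\otimes(\mu_{\bar\lambda}\oplus\mu_{\bar\lambda^{-1}})$ with $\bar\lambda+\bar\lambda^{-1}=\bar\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
The two summands of \eqref{tau} equal $\epsilon$ and $\epsilon'$ up to factors congruent to $1$ mod $p$. This gives the first claim. Choose $\lambda$ with $\lambda+\lambda^{-1}=\epsilon+\epsilon'$ and $v(\lambda)\leq0$. Put $\beta=\epsilon'-\lambda^{-1}$ and $\beta'=\epsilon-\lambda^{-1}$. Both are $O(-\hf)$, and $\beta\beta'=\epsilon\epsilon'-1=\frac{n(n-h)}{gN}\neq0$. Let $F=F(1-n,N-n;g+1)$. Both $F$ and $Q_{12}/\epsilon$ lie in $\Z_p[q]$, and comparing coefficients gives
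\begin{equation}\label{contig}
\epsilon'Q_{12}-Q_{11}=\beta\beta'F,\qquad \epsilon F-Q_{12}=N\epsilon q+O(\hf).
\end{equation}

We next show that
\begin{equation}\label{row}
Q_{22}=1+O(\hf),\qquad Q_{21}=-N\epsilon'q+O(\hf).
\end{equation}
For $1\leq j<p$ we have $\pi_j\in(N-n)\Z_p$, and $\pi_1=\frac{N-n}{g-1}$. For $j\geq p$, the sum in \eqref{pi} has at least $p$ terms, so $v(\pi_jq^j)\geq1+\ell(\frac p2-1)-S>1$. This settles $Q_{22}$. If $\ell\geq n$, it also shows that the $j$-th term of $Q_{21}$ has valuation at least $\frac{np}2-\nu>1$. If $1\leq\ell<n$, the sum contains $t_n$, and either $t_{n+1}+\dots+t_{n+j-1}\geq1$, or $j=p$ and $p\mid\binom{n+j-1}n$. The valuation is then at least $v(\epsilon')+\frac p2-S\geq1$. This proves \eqref{row}.

Conjugate $A$ by $\diag(\beta^{-1},1)\smat1{-\epsilon'}01$. By \eqref{chi} and \eqref{contig}, we obtain
\[
u^nK\mat{Q_{12}}{\beta'F}{\beta Q_{22}}{\epsilon'Q_{22}-Q_{21}},\qquad
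K=\mat{\varphi(P_1)^{-1}}{-\beta'\alpha^{-1}\eta\,\varphi(u^nF)}{0}{\eta\,\varphi(P_1)}\mat10{\beta\chi}1 .
\]
The term in $\varphi(u)^j$ of $\varphi(P_1)$ has valuation at least $j(\frac p2-1)-S$. The same holds for $\beta'\alpha^{-1}\varphi(u^nF)$ when $1\leq j<n$, because $F\equiv1 \bmod (N-n)$; its term $j=n$ has valuation at least $\frac{np-1}2-\nu>\hf$. By Lemma~\ref{cocycle}, we may assume $v(\beta\chi)\geq\min(\frac p2-1,p-n)$. Hence $K=1+O(\hf)$. If $p\geq5$, the only monomials of $K-1$ that can have valuation exactly $\hf$ are those in $u^{-1}$ and $u^p$.

Now conjugate by $\smat1101$, which preserves these properties of $K$. We obtain $u^nKC$, where $\det C=1$ and
\begin{equation}\label{C}
\begin{split}
C&=\mat{Q_{12}+\beta Q_{22}}{\epsilon F-Q_{12}-Q_{21}+\lambda^{-1}(Q_{22}-F)}{\beta Q_{22}}{\lambda^{-1}Q_{22}-Q_{21}}\\
&=\mat{\lambda+O(0)}{q(N\lambda+O(0))}{\beta+O(0)}{\lambda^{-1}+N\epsilon'q+O(\hf)} .
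\end{split}
\end{equation}

$(i)$ Here $-\hf\leq v(\lambda)<0$. The matrix $C'=KC$ has the same shape as the last matrix in \eqref{C}. So $C'_{22}$ is small, and $C'_{11}/C'_{12}=N^{-1}X(1+\lambda^{-1}O(0))$. Let $\zeta$ be the part of this quotient involving positive powers of $u$. Then $C'_{11}-\zeta C'_{12}$ is small, and $\varphi(\zeta)=O(\hf)$. Hence $\smat10{\varphi(\zeta)}1C'\smat10{-\zeta}1$ has small diagonal entries, upper right entry $C'_{12}$ and determinant $\eta$. After a constant diagonal conjugation it becomes
\[
\mat{y_1}{-u^{-1}(1+y_2)}{u(1+y_3)}{y_4}=u^{-1}\mat100{u^2}\mat{1+y_2}{uy_1}{-u^{-1}y_4}{1+y_3}J
\]
with all $y_j$ small. Apply Lemma~\ref{reduce}$(i)$ with $\theta=1$.

$(ii)$ Here $\lambda$ is a unit. Take $\theta=0$, put $Z=u/\sqrt p$, and let $\equiv$ denote congruence modulo positive weight. Conjugate by $\diag(1,\sqrt p)$. Then $C$ becomes $\smat\lambda0{\sqrt p\beta}{\lambda^{-1}}+(\text{small})$, with second row congruent to $(y_1,y_2):=(\sqrt p\beta,\ \lambda^{-1}+N\epsilon'q)$. Also $K\equiv1+(k_1Z^{-1}+k_2Z^p)E_{12}$ with $k_1,k_2\in\mathcal O_E$. The matrix
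\[
U=1+k_2Z^p\mat{y_1y_2}{y_2^2}{-y_1^2}{-y_1y_2}\equiv C^{-1}(1+k_2Z^pE_{12})C
\]
is polynomial in $u$, with $\det U=1$ and $\varphi(U)\equiv1$. So $\varphi(U)KCU^{-1}\equiv(1+k_1Z^{-1}E_{12})C$, and Lemma~\ref{reduce}$(ii)$ applies.
\end{proof}

\subsection{Proof of Theorem~\ref{good}}
We have $i<b\leq i+p-1$. The bound on $r$ gives $M\geq i+1$, and $M\geq i+2$ if $b\leq2i$. Proposition~\ref{generic} will be used with two values of $N$:
\[
N=M,\quad c=b+1,\quad\text{giving }\rho_n;\qquad\qquad N=M-1,\quad c=b+p,\quad\text{giving }\rho_{n+1}.
\]

\emph{Case 1: $b>2\nu$, or $b=2i+1$ and $d=i$.} Take $(n,N)=(i,M)$. Then $2\leq\delta\leq p-n$, so $\kappa=0$, and $S=0$ because $d\geq i$. Hence $\nu_-\leq i$ and $\nu_+\geq i+1$. Condition (C) holds as $c-p\leq i$. If $b>2\nu$, then $\Delta_j\geq b+1-2\nu>1$. Otherwise $b+1-2\nu>0$ and $t_n\geq1$, which again gives (B). So $\Vb\simeq\rho_i$.

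\emph{Case 2: $b<2\nu$ and $d\geq i+2$.} Here $i\leq p-3$. Take $(n,N)=(i+1,M-1)$. Then $2\leq\delta\leq p-1$, $\delta+n\geq p$, $S=0$ and $p\nmid N+1$. So $\kappa=1$, except that $\kappa=0$ if $b=i+1$. Hence $\nu_-=i$ and $\nu_+\geq i+1$. Condition (C) reads $2\nu>b$, and $\Delta_j\geq b+p-2\kappa-2\nu\geq i+p-2\nu>1$. So $\Vb\simeq\rho_{i+2}$, which is $\rho_i$ if $b=2i+1$.

This proves $(i)$ and $(iii)$. In what remains, $b=2i+1$, $\nu\geq i+\hf$, and either $d=i+1$, or $d\geq i+2$ and $\nu=i+\hf$. We apply Proposition~\ref{special} with $n=i+1$ and $S=0$.

\emph{Case 3: $d=i+1$.} Then $t_n\geq1$, so $-\hf\leq v(\epsilon)<0<v(\epsilon')$. Hence $v(\tau)<0$ and $\Vb\simeq\rho_i$.

\emph{Case 4: $d\geq i+2$ and $\nu=i+\hf$.} Then $p\geq5$, $v(\epsilon)=v(\epsilon')=-\hf$, and $\binom Mn$ is a unit. Since $M-1\equiv2i-r\bmod p$, we have
\[
\binom{M-1}{i+1}\binom{M-1}{i}\equiv-\binom{r-i}{i+1}\binom{r-i-1}{i}\bmod p .
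\]
So $\Vb\simeq\rho_i$ if the valuation in \eqref{mid} is less than $2i+\frac32$. Otherwise $\Vb\simeq\omega^{i+1}\otimes(\mu_\lambda\oplus\mu_{\lambda^{-1}})$ with $\lambda+\lambda^{-1}=\bar\tau$. This proves $(ii)$. \qed

\section{Bad congruence classes when \texorpdfstring{$i<a$}{i<a}}

We now prove Theorem~\ref{bad}. By Remark~\ref{known} we may assume $p\geq5$. We have $\nu<b\leq p-1$. Since the class is bad, either $d<i$, or $b\leq2i$ and $d\leq i+1$.

\subsection{Two supplements to Proposition~\ref{generic}}
The first allows the extreme values of $\delta$.

\begin{lemma}\label{extreme}
Proposition~\ref{generic} also holds for $\delta=p$. It holds for $\delta=1$ if moreover $\Delta_j\geq2$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Only the contraction property of $\sigma$ in Lemma~\ref{reduce} needs attention. By \eqref{gain}, it fails only if $\delta=1$ and $\theta\geq\hf$, or $\delta=p$ and $\theta\leq\hf$. It then fails on the single monomial $\xi_0=E_{21}$, respectively $\xi_0=uE_{12}$, with a loss of at most $|\theta-\hf|$. Put $\xi_1=uE_{12}$, respectively $\xi_1=E_{21}$. Call a monomial \emph{high} if it has positive degree and is not $\xi_1$.

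Fix $y$ with $|\theta-\hf|<y<\hf$, and subtract $y$ from $v_{s,\theta}$ of each high monomial. The other monomials span a subalgebra, so the new valuation is still submultiplicative. Now $\sigma$ is a strict contraction on $\cB_+$, because $\sigma(\xi_0)$ contains no high monomial and $\xi_1$ gains more than $\hf$ in \eqref{gain}.

It remains to check that the high monomials of $H$ and $\chi E_{21}$ have weight at least $\hf$; the matrix $Q$ has none. This is known for the diagonal of $H$. If $\delta=p$, then $H_{12}$ has weight at least $1-\theta\geq\hf$, and $\chi=\chi_1\cdot(1+O(\hf))$ with $\chi_1$ constant. If $\delta=1$, then $\chi$ has weight at least $\theta\geq\hf$. The constant term of $P_0$ contributes a multiple of $\eta\xi_1$ to $H$, and its other terms contribute weight at least $\frac{\Delta_j-\theta}2\geq\hf$.
\end{proof}

The second treats two families, with $d=1$ and the largest slopes, in which one inequality of (B) can fail.

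\begin{lemma}\label{corner}
Let $d=1$.
\begin{enumerate}
\item[$(i)$] If $b=p-1$, $i=p-2$ and $t\geq p-2$, then $\Vb\simeq\rho_1$.
\item[$(ii)$] If $b=p-2$, $\nu\geq p-\frac52$ and $b<2\nu'$, then $\Vb\simeq\rho_{i'+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Take $(n,N)=(1,M)$, so that $\delta=p-2$ and $S=\kappa=0$. Choose $0<\theta<1$ smaller than $\Delta_1=2(p-1-\nu)$. Then \eqref{slack} holds, except for $\Delta_j$ with $j\geq1$, where we have $\Delta_j>\theta$. This suffices for $H_{12}$. It also suffices in \eqref{Q21}, since for $\ell\geq1$ the sum there has at least $p$ terms, hence is at least $1$.

$(ii)$ Here $i=p-3$. Take $(n,N)=(i'+1,M-1)$, so that $\delta=2t+2\in[4,p-1]$, $S=t_0=t$, $\kappa=1$, $\nu_-=i$ and $\nu_+=i+1$. With $\theta$ as in Proposition~\ref{generic}, \eqref{slack} holds except that we only have $\Delta_0\geq1-\theta$. Still $\varphi(P_1)=1+O(\hf)$, because $2S\leq p-3$. For $j\geq\delta$ the sum in \eqref{pi} has at least $p$ terms, so $v(\pi_jq^j)\geq\frac j2-t-\ell$. Moreover $p\mid\binom{n+\delta-1}{n}$. Hence
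\[
\gamma Q_{21}=\pi_1q+(n+1)\pi_2q^2+O(\tfrac32),\qquad Q_{22}=1+(n+1)\pi_1q+O(1).
\]
As $\gamma^{-1}qE_{21}$ has weight $\geq0$, the matrix $Q-1$ is small, and
\[
Q=\mat{Q_{22}^{-1}}{Q_{12}}0{Q_{22}}(1+y_3E_{21})\,W,\qquad W=1+(y_1u^{-1}+y_2u^{-2})E_{21},
\]
where $y_1,y_2\in E$ and the terms involving $y_1,y_2,y_3$ have weights at least $0,\hf,1$.

Let $\xi=\gamma^{-1}P_0(0)u^\delta E_{12}$, which has weight at least $\hf-\theta$. Then $H(1-\xi)-1$ is small. Conjugation by $1+\xi$ keeps $1+\chi E_{21}$ and the first two factors of $Q$ in $1+(\text{small})$; recall that $\chi$ has weight at least $\theta$. Therefore
\[
H(1+\chi E_{21})Q=(1+\text{small})\,U,\qquad U=W^{-1}(1+\xi)W .
\]
As $\delta\geq4$, the matrix $U$ is polynomial, and all monomials of $U-1$ have positive degree. Those of weight $\leq0$ have weight $>-\hf$ and exponent at least $2$. So $\sigma(U)-1$ is small by \eqref{gain}. Change basis to remove $U$, and apply Lemma~\ref{reduce}$(i)$.
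\end{proof}

\subsection{The case \texorpdfstring{$d=0$}{d=0}}
If $b>2\nu$, take $(n,N)=(\max(0,i'),M)$. Then $2\leq\delta\leq p$, $\kappa=0$ and $S+t_n=t$. So $\nu_-\leq i$, $\nu_+=n+1+t\geq i+1$ and $\Delta_j\geq b+1-2\nu>1$. Condition (C) arises only for $n=0$ and $c=p$, where it is trivial. We get $\rho_n$.

If $b<2\nu$, take $(n,N)=(\min(b,i+1+t),M-1)$. Then $1\leq\delta\leq p-1$, $\delta+n\geq p$ and $S=0$. So (C) holds and $\nu_-=n-1-t\leq i$. If $n<b$, then $\delta\geq2$, $\kappa=1+t$, $\nu_+=i+1$ and $\Delta_j>b+p-2(n+1)\geq1$. If $n=b$, then $\kappa=0$, $\nu_+\geq b$ and $\Delta_j>1+(p-2)j$. We get $\rho_{n+1}\simeq\rho_{b-n}$. This proves part $(i)$ of Theorem~\ref{bad}.

\subsection{The case \texorpdfstring{$d\geq1$}{d>=1}}
There are three ranges. Recall that $\rho_{i'}\simeq\rho_{i'+2}$ when $b=2i'+1$.

\emph{Case 1: $b>2\nu'$ and $b\geq2d$.} Here $d\leq i$. Take $(n,N)=(\max(d,i'),M)$. Then $\delta\geq1$ and $\delta+n<p$, so $\kappa=0$ and (C) is void. We have $\delta=1$ only if $b=2d$, and then $d>i'$ and $v(g-1)=1$. Since $S+t_n=t$, we get $\nu_-\leq i$ and $\nu_+\geq i+1$. Next,
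\[
\Delta_j=b+1-2\nu'+(p-2)j\quad(j<d),\qquad \Delta_j=b+1-2\nu+(p-2)j\quad(j\geq d).
\]
As $\nu<b$, condition (B) holds unless $(b,i,d)=(p-1,p-2,1)$, which is Lemma~\ref{corner}$(i)$. If $b=2d$, then also $\Delta_j\geq2$ for $j\geq1$. We get $\rho_n$.

\emph{Case 2: $b<2\nu'$ or $b\leq2d-2$.} Here $b\leq2i$. Take $(n,N)=(\max(d-1,i'+1),M-1)$, so that $n\leq i<b$, $\delta\geq3$ and $\delta+n>p$. If $d\leq i'+1$, then $b<2\nu'$, $\delta\leq p-1$ and $S=t$. If $d\geq i'+2$, then $b\leq2d-2$, $\delta\leq p$, $S=0$ and $t_n=t$. In both situations $\kappa=1$, $\nu_-\leq i$, $\nu_+=n+t\geq i+1$, and (C) holds. We have
\[
\Delta_j=(b+p-2-2\nu)+(p-2)j+2(t_{j+1}+\dots+t_n),\qquad t_{d-1}=t,
\]
and the first bracket exceeds $-1$. So (B) can fail only if $d=1$ and $2\nu\geq b+p-3$. Then either $b=p-2$, which is Lemma~\ref{corner}$(ii)$, or $(b,i)=(p-1,p-2)$ and $t<p-2$, which is excluded. We get $\rho_{n+1}$.

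\emph{Case 3: $b=\max(2\nu',2d-1)$.} Then $b=2n-1$ is odd, with $2\leq n\leq i$, and we use Proposition~\ref{special}. If $d<n$, then $b=2\nu'$, $n=i'+1$, $S=t$ and $v(\epsilon)=v(\epsilon')=-\hf$. Also $2t=2\nu-b<b\leq p-2$. This gives part $(ii)$ of the theorem.

If $d=n$, then $S=0$, $v(\epsilon)=\nu-d>0$ and $v(\epsilon')=d-1-\nu'\geq-\hf$. For $i'=d-1$ we have $v(\tau)<0$, so $\Vb\simeq\rho_{d-1}\simeq\rho_{i'+2}$. For $i'<d-1$ we have $\bar\tau=0$, so $\Vb\simeq\rho_d$. Together with Cases 1 and 2, this proves part $(iii)$. \qed

\end{document}
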